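# Sharp upper bounds for packings of spheres of nearly equal radii in dimensions 3, 8 and 24

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Laat, Oliveira and Vallentin gave upper bounds for the density of packings of spheres of several radii. We determine the exact optimum in dimensions 3, 8 and 24 when the radii are sufficiently close to one another. For any number of distinct radii, it equals the optimal density of congruent spheres. We also prove a penalty of optimal order for mixing different radii, and we classify the optimal periodic packings. In dimension 3 our bound is strictly smaller than every bound obtainable from the de Laat–Oliveira–Vallentin theorem.

## 1. Introduction

Let $\Delta_n$ be the optimal density of packings of congruent balls in $\mathbb R^n$. By the theorems of Hales (with Ferguson) [H1], Viazovska [V], and Cohn, Kumar, Miller, Radchenko and Viazovska [CKMRV],
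$$\Delta_3=\pi/\sqrt{18},\qquad \Delta_8=\pi^4/384,\qquad \Delta_{24}=\pi^{12}/12!.$$
These values are attained by the Barlow packings (close stackings of hexagonal layers), the $E_8$ lattice and the Leech lattice, respectively.

### Previous results for several radii

De Laat, Oliveira and Vallentin [LOV] extended the Cohn–Elkies bound [CE] to balls of radii $r_1,\dots,r_k$ and volumes $v_1,\dots,v_k$. Suppose a matrix $(f_{ij})$ of Schwartz functions satisfies:

- (i) $(\hat f_{ij}(0)-\sqrt{v_iv_j})$ is positive semidefinite;
- (ii) $(\hat f_{ij}(u))$ is positive semidefinite for all $u$;
- (iii) $f_{ij}(x)\le0$ for $|x|\ge r_i+r_j$.

Then every packing of these balls has density at most $\max_i f_{ii}(0)$.

Leijenhorst and de Laat [LL] computed this bound in further cases, including dimensions 8 and 24. For $n=3$ and radius ratio $\sqrt2-1$, Fernique and Pchelina [FP] improved the value $0.8135\ldots$ of [LOV] to $0.8125\ldots$. De Laat [L] showed that the optimal binary density tends to $2\Delta_n-\Delta_n^2$ as the ratio tends to 0.

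Exact results are known in the plane; see the survey [F]. In particular, Blind [B] proved that discs with radii in $[0.743,1]$ cannot be packed more densely than congruent discs. Numerical searches [HST] suggest an analogue in $\mathbb R^3$.

To my knowledge, the optimal density has not been determined for any pair of distinct radii in any dimension $n\ge3$. For radii in $[1,1+\varepsilon]$ and $\varepsilon\to0$, the best proved bound I know of is $(1+\varepsilon)^n\Delta_n$, obtained by shrinking every ball to radius 1.

### The new result

**Theorem.** *Let $n\in\{3,8,24\}$. There are $\varepsilon_n,c_n>0$ such that the following holds for $0<\varepsilon\le\varepsilon_n$ and every packing of balls $B(x,r_x)$ in $\mathbb R^n$ with all radii in $[1,1+\varepsilon]$.*

*(a) The upper density is at most $\Delta_n$.*

*(b) If the packing is periodic and its period lattice has covolume $V$, then its density is at most*
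$$\Delta_n-\frac{c_n}{\varepsilon V}\sum_x\ \sum_{y:\,|x-y|\le2.2}(r_x-r_y)^2,$$
*where $x$ runs over the centres in one period.*

*(c) If the packing is periodic and has density $\Delta_n$, then all radii are equal, and it is similar to a Barlow packing, the $E_8$ packing or the Leech packing.*

Thus the optimal density is exactly $\Delta_n$ for every nonempty set of radii in $[1,1+\varepsilon_n]$, finite or infinite. For finitely many radii in any prescribed proportions, it is optimal to pack each size separately.

The order $1/\varepsilon$ in (b) is best possible. Take an optimal packing of balls of radius $1+\varepsilon$ and shrink one ball per period to radius 1. The volume lost has order $\varepsilon$, and the double sum has order $\varepsilon^2$.

For $n=3$, no choice of functions in [LOV] can give (a). Indeed, $f_{11}$ is feasible for the Cohn–Elkies bound, and that bound is strictly larger than $\Delta_3$ [Li].

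The proof uses compactness, and I do not obtain numerical values of $\varepsilon_n$. It requires no computation beyond that in the cited theorems.

### Method

We show that unequal radii can gain at most a constant times the Dirichlet energy $\sum(r_x-r_y)^2$ of the radius function. On the other hand, where the packing is nearly crystalline, the radius function is almost harmonic. This forces its energy to be only $O(\varepsilon)$ times the loss caused by gaps and defects.

Harmonicity properties of radii appear in [BFP] and [CR]. The integrality argument in Lemma 4 is adapted from [CE]; see also the stability results in [BRR]. The choice of a layer in §4.4 is De Giorgi's slicing argument.

## 2. Set-up

It suffices to prove (b) and (c). Given any packing, keep the balls contained in a cube of side $\ell$ and repeat them periodically. By (b), the original packing covers a proportion at most $\Delta_n+O(1/\ell)$ of the cube. This gives (a).

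Put $(d,v_n)=(2,\sqrt{32}),\ (\sqrt2,1),\ (2,1)$ for $n=3,8,24$ respectively. A *crystal* is an isometric copy of the set of centres of a Barlow packing of unit balls, of $E_8$, or of the Leech lattice. It has minimal distance $d$, volume $v_n$ per point, and covering radius at most $\sqrt2$. All its other distances exceed $1.2d$. For standard facts about these sets see [CS].

Consider a nonempty periodic packing with set of centres $X$ and period lattice $\Gamma$ of covolume $V$. Scale it so that the ball at $x$ has diameter $ds_x$, where $s_x\in[1,1+\varepsilon]$. With $s_{xy}=(s_x+s_y)/2$, the packing condition is $|x-y|\ge ds_{xy}$.

Outer sums and cardinalities of periodic sets are taken modulo $\Gamma$. Inner sums run over all of $X$. In a $\Gamma$-invariant double sum the roles of the two variables may be interchanged. The density is $\Delta_n(1-D/V)$, where
$$D=V-v_n\sum_xs_x^n .$$

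Write $x\sim y$ if $0<|x-y|\le1.1d$, and put
$$b_x=\sum_{y\sim x}(s_y-s_x)^2,\qquad E=\sum_xb_x,\qquad (Ls)_x=\sum_{y\sim x}(s_y-s_x).$$
Part (b) is the inequality $D\ge cE/\varepsilon$.

We fix a large $R$, then a small $\eta<0.01$, and finally take $\varepsilon$ small. The positive constants $c,C$ and the implied constants may depend on $n,R,\eta$. They never depend on $\varepsilon$ or on the packing.

Call $x\in X$ *crystalline* if there are a crystal $K$ and an injection $\varphi:K\cap B(x,R+1)\to X$ that moves points by at most $\eta$ and whose image contains $X\cap B(x,R)$. In each dimension we will designate a periodic set of crystalline centres as *good*. The other centres are *bad*, and $N$ denotes their number.

**Lemma 1.** *Let $a_x\ge0$ be a periodic function on the good centres. Suppose that every good $x$ satisfies*
$$|(Ls)_x|\le C\Big(a_x+\sum_{|y-x|\le4}b_y\Big).$$
*Then, for small $\varepsilon$, we have $E\le C\varepsilon\big(N+\sum_{x\text{ good}}a_x\big)$.*

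*Proof.* Summation by parts gives $E=-2\sum_x(s_x-1)(Ls)_x$. We have $0\le s_x-1\le\varepsilon$, and $Ls$ is bounded. Hence $E\le C\varepsilon(N+\sum_{\text{good}}a_x+E)$. Absorb the last term into the left side. ∎

## 3. Dimensions 8 and 24

Here "good" means crystalline. Both lattices are generated by their minimal vectors. Choose $R\ge10$ so that every lattice vector of length at most 8 can be reached from 0 by steps of length $d$ through lattice points in $B(0,R-1)$.

### 3.1 The auxiliary function

We use the following facts from [V] and [CKMRV]. There is a real radial Schwartz function $f$ with
$$f(0)=\hat f(0)=1,\qquad \hat f\ge0,\qquad f(d)=0,\qquad f'(d)<0.$$
The radial profile of $\hat f$ is real analytic on $(0,\infty)$. For $r>d$,
$$f(r)=-\sin^2(\pi r^2/2)\,H_1(r^2),\qquad \hat f(r)=\sin^2(\pi r^2/2)\,H_2(r^2).$$
Here $H_j(u)=\int_0^\infty\alpha_j(t)e^{-\pi ut}\,dt$ with $\alpha_j\ge0$, and $0<H_j(u)<\infty$ for $u>d^2$.

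It follows that, for $r\ge d$, we have $f(r)=0$ exactly when $r^2\in2\mathbb Z$. Moreover,
$$|f(r)|\ge c\operatorname{dist}(r^2,2\mathbb Z)^2\ \text{ on }[d,3d],\qquad |f(r)|\ge c(r^2-d^2)\ \text{ on }[d,1.1d].\tag{1}$$

**Lemma 2.** *There is a real radial Schwartz function $g$ with $g*g=f$ and $\int g=1$.*

*Proof.* The zeros of the profile of $\hat f$ have even order, so it has a real analytic square root $h$ on $(0,\infty)$. Choose $h$ positive near 0. Then $h(|x|)$ is smooth on $\mathbb R^n$, because $\hat f(0)=1$. For $r>d$ we have $h(r)=\pm\sin(\pi r^2/2)H(r^2)^{1/2}$, with a fixed sign and $H=H_2$.

The function $H$ is decreasing, and $H(u)=\hat f(\sqrt u)$ at large odd integers $u$. So $H$ decays faster than every power. For integers $k,p\ge1$ and $u\ge d^2+1$, Hölder's inequality gives
$$|H^{(k)}(u)|\le H(u)^{1-1/p}\,|H^{(kp)}(u)|^{1/p}\le C_{k,p}H(u)^{1-1/p}.$$
The $m$-th derivative of $H^{1/2}$ is a linear combination of terms $H^{1/2}\prod_l(H^{(k_l)}/H)$, with at most $m$ factors in the product. Taking $p=4m$ bounds it by $C_mH^{1/4}$. Hence $h(|x|)$ is a Schwartz function. Let $g$ be its inverse Fourier transform. ∎

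### 3.2 A bound for a continuum of radii

Let $G(z)$ be the sum of $g((z-x)/s_x)$ over all $x\in X$. Define the slack $S$ and the error $J$ by
$$S=\int_{\mathbb R^n/\Gamma}(G-1)^2+\sum_x\sum_{y\ne x}\Big|f\Big(\frac{x-y}{s_{xy}}\Big)\Big|,\qquad J=\sum_x\sum_y\frac{(s_x-s_y)^2}{(1+|x-y|)^{3n+2}}.$$

**Proposition 3.** $D\ge S-CJ$.

*Proof.* Put
$$F(z;s,t)=\int g(w/s)\,g((z-w)/t)\,dw .$$
This is symmetric in $s,t$, and $F(z;m,m)=m^nf(z/m)$. Expanding the square and unfolding gives
$$\int_{\mathbb R^n/\Gamma}(G-1)^2=\sum_x\sum_yF(y-x;s_x,s_y)-2\sum_xs_x^n+V.$$
The term with $y=x$ equals $s_x^n$. Therefore
$$D=\int_{\mathbb R^n/\Gamma}(G-1)^2-\sum_x\sum_{y\ne x}F(y-x;s_x,s_y).$$

The function $h\mapsto F(z;m+h,m-h)$ is even. Since $g$ is Schwartz, its second derivative is $O((1+|z|)^{-3n-2})$, uniformly for $m\pm h\in[1,2]$. Hence
$$F(y-x;s_x,s_y)\le s_{xy}^n\,f\Big(\frac{x-y}{s_{xy}}\Big)+\frac{C(s_x-s_y)^2}{(1+|x-y|)^{3n+2}}.$$
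For $y\ne x$ this value of $f$ is nonpositive, and $s_{xy}\ge1$. The proposition follows. ∎

*Remark.* A constant multiple of $(st)^{-n/2}F(z;s,t)$ satisfies conditions (i) and (ii) of [LOV], but may violate (iii) by $O((s-t)^2)$. The next three lemmas show that the slack pays for this violation.

### 3.3 The slack controls the error

**Lemma 4.** *For small $\varepsilon$, we have $N\le CS$.*

*Proof.* First let $X_\infty\ni0$ be any set with distances at least $d$ such that
$$\sum_{x\in X_\infty}g(z-x)=1\ \text{ for all }z,\qquad f(x-y)=0\ \text{ for distinct }x,y\in X_\infty.\tag{2}$$
We claim that $X_\infty$ is a crystal.

Integrating the first identity over large balls shows that $X_\infty$ has one point per unit volume. In particular it spans $\mathbb R^n$. All squared distances in $X_\infty$ are even integers, so it generates an even integral lattice $\Lambda$.

An integral lattice has covolume at least 1. Hence $\Lambda$ is unimodular and $\Lambda\setminus X_\infty$ has density zero. So $X_\infty$ meets $X_\infty+\lambda$ for each $\lambda\in\Lambda$, and all nonzero vectors of $\Lambda$ have length at least $d$. By the classification of even unimodular lattices, $\Lambda$ is $E_8$ or the Leech lattice.

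Convolving the first identity with $g$ gives $\sum_{x\in X_\infty}f(\lambda-x)=1$ for each $\lambda\in\Lambda$. Since $f$ vanishes on $\Lambda\setminus\{0\}$, this forces $\lambda\in X_\infty$. The claim follows.

Now put
$$S_k(x)=\int_{B(x,k)}(G-1)^2+\sum_{\substack{y,z\in X\cap B(x,k)\\y\ne z}}\Big|f\Big(\frac{y-z}{s_{yz}}\Big)\Big|.$$
There is a $k$ such that $\varepsilon\le1/k$ and $S_k(x)\le1/k$ imply that $x$ is good. Otherwise take a counterexample for each $k$, translated so that $x=0$. A subsequence of the sets of centres converges locally to a set $X_\infty$. The rapid decay of $g$ lets us pass to the limit in $G$, so $X_\infty$ satisfies (2) and is a crystal. Then $0$ is good far along the subsequence, a contradiction.

For this $k$ we get $N\le k\sum_xS_k(x)\le CS$. ∎

For good $x$, let $a_x$ be the sum of $|f((y-z)/s_{yz})|$ over distinct centres $y,z\in B(x,1.1d)$. Then $\sum_{\text{good}}a_x\le CS$.

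**Lemma 5.** *For good $x$, we have $|(Ls)_x|\le C(a_x+b_x)$.*

*Proof.* Write $\omega=a_x+b_x$. The map $\varphi$ labels the neighbours of $x$ as $x_\lambda$, where $\lambda$ runs over the minimal vectors of a copy of the lattice. Put $x_0=x$, and set
$$p_\lambda=(x_\lambda-x)/s_x,\qquad t_\lambda=s_{x_\lambda}/s_x-1.$$
Then $t_\lambda^2\le\omega$. For distinct indices $\lambda,\mu$, including the index 0, define $u_{\lambda\mu}$ by
$$|p_\lambda-p_\mu|^2=\Big(1+\frac{t_\lambda+t_\mu}2\Big)^2\big(|\lambda-\mu|^2+u_{\lambda\mu}\big).$$
The last factor equals $|x_\lambda-x_\mu|^2/s_{x_\lambda x_\mu}^2$, and $|u_{\lambda\mu}|\le1/2$ for small $\eta$ and $\varepsilon$.

By (1), we have $u_{\lambda\mu}^2\le Ca_x$. When $|\lambda-\mu|=d$, we have the stronger bound $0\le u_{\lambda\mu}\le Ca_x$. Using polarization for the first statement, we obtain
$$\langle p_\lambda,p_\mu\rangle=\langle\lambda,\mu\rangle+O(\sqrt\omega)\quad\text{for all }\lambda,\mu,\tag{3}$$
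$$|p_\lambda-p_\mu|^2=d^2(1+t_\lambda+t_\mu)+O(\omega)\quad\text{if }|\lambda-\mu|=d.\tag{4}$$

Take a regular hexagon of minimal vectors $\lambda_k$, $k\in\mathbb Z/6$, so that $\lambda_{k-1}+\lambda_{k+1}=\lambda_k$. Put $q_k=p_{\lambda_k}$ and $z_k=q_{k-1}+q_{k+1}-q_k$. By (3), $\langle z_k,p_\mu\rangle=O(\sqrt\omega)$ for every minimal $\mu$. The $p_\mu$ are close to the minimal vectors, which span $\mathbb R^n$. Hence $|z_k|^2=O(\omega)$.

The map $(q_k)\mapsto(z_k)$ is symmetric, and its eigenvalues $1,0,-2,-3$ all satisfy $|\alpha|\le\alpha^2$. Therefore
$$\Big|\sum_k\langle q_k,z_k\rangle\Big|\le\sum_k|z_k|^2=O(\omega).$$
On the other hand, (4) gives
$$\sum_k\langle q_k,z_k\rangle=\sum_k|q_k|^2-\sum_k|q_k-q_{k+1}|^2=-d^2\sum_kt_{\lambda_k}+O(\omega).$$
So $\sum_kt_{\lambda_k}=O(\omega)$.

Every minimal vector lies in the same number of these hexagons, namely 28 for $E_8$ and 2300 for the Leech lattice. Summing over all hexagons gives $(Ls)_x=s_x\sum_\lambda t_\lambda=O(\omega)$. ∎

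**Lemma 6.** $J\le C(E+\varepsilon^2N)$.

*Proof.* Let $\beta_z=b_z$ for good $z$, and $\beta_z=\varepsilon^2$ for bad $z$. For $x,y\in X$, put $\ell=|x-y|$ and $\Pi=X\cap B(y,\ell+R)$. We claim that
$$(s_x-s_y)^2\le C(1+\ell)^n\sum_{z\in\Pi}\beta_z.\tag{5}$$
This is clear if $\Pi$ contains a bad centre, so suppose it does not.

By the choice of $R$, a good centre $z$ is joined by a $\sim$-path inside $B(z,R)$ to every centre within distance 7 of it. If $|z-y|>7$, the covering radius bound gives a centre $z'$ within distance 2 of the point of $[z,y]$ at distance 5 from $z$. Then $|z'-z|\le7$ and $|z'-y|\le|z-y|-3$. Iterating from $z=x$ gives a path from $x$ to $y$ in $\Pi$, which we may take to be simple. Cauchy–Schwarz along this path proves (5).

For fixed $z$, there are $O((1+m)^{2n})$ pairs $(x,y)$ with $m\le|x-y|<m+1$ and $z\in\Pi$. Hence $J\le C\sum_z\beta_z\sum_{m\ge0}(1+m)^{-2}$. ∎

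**Proof of the Theorem for $n=8,24$.** Lemmas 1, 4 and 5 give $E\le C\varepsilon S$. Lemmas 4 and 6 then give $J\le C\varepsilon S$. By Proposition 3, for small $\varepsilon$,
$$D\ge S/2\ge cE/\varepsilon .$$
This proves (b).

If $D=0$, then $S=J=0$, so all $s_x$ equal a single value $s$. A translate of $X/s$ then satisfies (2), so it is a crystal. This proves (c). ∎

## 4. Dimension 3

Here $s_x=r_x$. We use Hales's local inequality near the bad centres and an elementary inequality away from them.

### 4.1 The Hales–Ferguson inequality

Let $X$ be the set of centres of a saturated packing of unit balls. Let $\Omega(x)$ be the Voronoi cell of $x$. We use the following three statements from [H1]; the scoring rules are also given in [FH].

**(H1) Decomposition.** There is a family $\mathcal Q$ of non-overlapping simplices with vertices in $X$. Each is one of the following:

- a *quasi-regular tetrahedron*, whose edges have length at most $2.51$;
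- a *quarter*, with five edges of length at most $2.51$ and a sixth, the *diagonal*, of length in $[2.51,\sqrt8]$.

Up to null sets, the rest of space is partitioned into sets $\mathcal V(x)\subset B(x,\rho)$, where $\rho\ge10$ is an absolute constant. These are the parts of Hales's $V$-cells outside the simplices.

A point outside the simplices belongs to $\mathcal V(x)$ for its nearest centre $x$, unless the segment joining it to $x$ passes through a *barrier*. A barrier is a face of a simplex of $\mathcal Q$, or a triangle of centres with all sides at most $2.51$.

**(H2) Scores.** For a vertex $x$ of $Q\in\mathcal Q$, put
$$\operatorname{vor}(Q,x)=4\big(-\delta_{\rm oct}\operatorname{volan}(Q,x)+\operatorname{sol}(Q,x)/3\big).$$
Here $\operatorname{sol}$ is the solid angle, and $\delta_{\rm oct}$ is the density of unit balls at the vertices of a regular octahedron of edge 2. The function $\operatorname{volan}(Q,x)$ is the volume of the part of $Q$ nearest to $x$ when $Q$ contains its circumcentre, and is continued analytically otherwise.

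The scores $\sigma(Q,x)$ satisfy $\sum_x\sigma(Q,x)=\sum_x\operatorname{vor}(Q,x)$, where the sums run over the vertices of $Q$.

Suppose $Q$ is a quasi-regular tetrahedron, or one of four quarters forming an octahedron around their common diagonal. Then $\sigma(Q,x)$ is an affine combination of the four numbers $\operatorname{vor}(Q,y)$, with coefficients in $[-1,1]$.

**(H3) The inequality.** Put
$$w(Q,x)=\frac{\operatorname{sol}(Q,x)}{3\delta_{\rm oct}}-\frac{\sigma(Q,x)}{4\delta_{\rm oct}},\qquad W(x)=\operatorname{vol}\mathcal V(x)+\sum_{Q\ni x}w(Q,x).$$
The score of the decomposition star at $x$ is $16\pi/3-4\delta_{\rm oct}W(x)$. It is a continuous function on the compact space of decomposition stars, which record in particular the positions of the nearby centres. Theorems 1.6 and 1.7 of [H1] say that $W\ge\sqrt{32}$ on this space. Equality holds only when the central ball has twelve touching neighbours in the face-centred cubic (fcc) or hexagonal close-packed (hcp) arrangement.

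We also use that a packing in which every ball has one of these two kissing arrangements is a Barlow packing [H2, §1.3].

Now take our periodic packing and shrink its balls to radius 1. Add $\Gamma$-orbits of centres until it is saturated. Let $P$ be the number of added orbits, and set $s_x=1$ on them. From now on $X$ includes the added centres. This can only increase $E$. The deficit of the original packing is
$$D=V-\sqrt{32}\sum_xs_x^3+\sqrt{32}\,P.$$

Make the arbitrary choices in the construction of $\mathcal Q$ periodically. Define signed measures
$$\mu_x=\operatorname{Leb}|_{\mathcal V(x)}+\sum_{Q\ni x}\frac{w(Q,x)}{\operatorname{vol}Q}\operatorname{Leb}|_Q .$$
The measure $\mu_x$ has total mass $W(x)$ and is supported in $B(x,\rho)$. By (H2), the four numbers $w(Q,x)$ sum to $\operatorname{vol}Q$, so the measures $\mu_x$, $x\in X$, sum to Lebesgue measure. Hence
$$D=\sum_x\big(W(x)-\sqrt{32}\,s_x^3\big)+\sqrt{32}\,P.\tag{6}$$

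Set $R=10\rho$. Call $x$ *good* if it is crystalline and $B(x,R)$ contains no added centre.

**Lemma 7.** *There is a constant $R'\ge R$ such that, for every periodic set $Y\subset X$ containing all centres within distance $R'$ of a bad centre,*
$$\sum_{x\in Y}\big(W(x)-\sqrt{32}\big)+\sqrt{32}\,P\ge cN.$$

*Proof.* There is a $k$ such that $x$ is crystalline whenever $W\le\sqrt{32}+1/k$ at all centres in $B(x,k)$. Otherwise a sequence of counterexamples centred at 0 has a local limit. By compactness and (H3), every ball in this limit has the fcc or hcp kissing arrangement. So the limit is a crystal, a contradiction.

Take $R'=\max(k,R)$. Within distance $R'$ of each bad centre there is an added centre or a centre with $W>\sqrt{32}+1/k$. Each such centre is within distance $R'$ of only boundedly many centres, and $W\ge\sqrt{32}$ everywhere. ∎

### 4.2 Cells

The contact graph of a Barlow crystal is the edge graph of a face-to-face tiling by regular tetrahedra and octahedra. We use these elementary properties.

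- Each vertex lies in 8 tetrahedra and 6 octahedra. Each edge lies in 2 tiles of each kind.
- The tiles are exactly the induced subgraphs $K_4$ and $K_{2,2,2}$. Every triangle of the graph is a face of a tile.
- The only distances below $3.2$ are $2$ and $\sqrt8$. A pair at distance $\sqrt8$ is a diagonal of an octahedral tile, and its common neighbours are the other four vertices of that tile.

Let $x$ be good. For small $\eta$, the map $\varphi$ turns this tiling into a tiling of a neighbourhood of $B(x,R-5)$ by convex, nearly regular tetrahedra and octahedra. We call these *cells*. They are determined by the graph $\sim$, so they do not depend on $x$ or $\varphi$.

For a cell $T$, let $m(T)$ be its number of vertices and $T_0$ the regular solid of the same type with edge 2. Put
$$\gamma(T)=\sum_{yz}\big(|y-z|-s_y-s_z\big),\qquad b(T)=\sum_{yz}(s_y-s_z)^2,$$
where the sums run over the edges of $T$. Each *gap* $|y-z|-s_y-s_z$ lies in $[0,2\eta]$. For good $x$, define
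$$a_x=\sum_{T\ni x}\gamma(T),\qquad U(x)=\sum_{T\ni x}\frac{\operatorname{vol}T}{m(T)}.$$
Note that $\sum_{T\ni x}\operatorname{vol}T_0/m(T)=\sqrt{32}$.

Both regular solids are infinitesimally rigid and have $3m-6$ edges. By the inverse function theorem, the edge lengths are smooth coordinates for the nearby shapes. In particular, volumes and solid angles are smooth functions of the edge lengths.

**Lemma 8.** *The hypothesis of Lemma 1 holds for these $a_x$. Moreover, if $Z$ is a periodic set of good centres and $Y=X\setminus Z$, then*
$$\sum_{x\in Z}\big(U(x)-\sqrt{32}\,s_x^3\big)\ge c\sum_{x\in Z}a_x-CE-C\varepsilon|Y|.\tag{7}$$

*Proof.* Place balls at the vertices of $T_0$ and vary their radii, keeping adjacent balls tangent. Let $\kappa_y$ be the derivative of the solid angle at $x$ with respect to the radius at $y$. Scale invariance gives $\sum_y\kappa_y=0$.

Changing one radius slides that vertex along the axis of the triangle or square formed by its neighbours. All other vertices stay fixed. Therefore $\kappa_x<0$, and in the octahedron $\kappa_y=0$ for the vertex $y$ opposite $x$. By symmetry, all neighbours of $x$ have the same coefficient, and it is positive. Call it $\kappa(T)$; it takes one of two values $\kappa_{\rm tet},\kappa_{\rm oct}$.

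Taylor expansion about the regular solid of edge $2s_x$ gives
$$\operatorname{sol}(T,x)=\operatorname{sol}(T_0)+\frac{\kappa(T)}{s_x}\sum_{y\in T,\ y\sim x}(s_y-s_x)+O\big(\gamma(T)+b(T)\big).$$
Sum over the cells at $x$. The actual solid angles and the regular ones both add up to $4\pi$. Hence
$$2(\kappa_{\rm tet}+\kappa_{\rm oct})(Ls)_x=O\Big(a_x+\sum_{T\ni x}b(T)\Big).$$
This is the hypothesis of Lemma 1.

Next let $\bar s$ be the mean radius on $T$. Expand $\operatorname{vol}T$ about the regular solid of edge $2\bar s$. The derivatives with respect to the edge lengths are equal by symmetry, and positive by homogeneity. The terms linear in $s_y-\bar s$ cancel, because all vertices have the same degree. So, with absolute constants $c_0,C_0>0$,
$$\operatorname{vol}T\ge\bar s^3\operatorname{vol}T_0+c_0\gamma(T)-C_0\big(\gamma(T)^2+b(T)\big).$$
We have $\gamma(T)\le24\eta$. Also, the mean $M_T$ of $s_y^3$ over the vertices of $T$ is $\bar s^3+O(b(T))$. For small $\eta$ it follows that
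$$\operatorname{vol}T\ge M_T\operatorname{vol}T_0+c\gamma(T)-Cb(T).$$

Thus the left side of (7) is at least
$$c\sum_{x\in Z}a_x-CE+\sum_{x\in Z}\sum_{T\ni x}\frac{\operatorname{vol}T_0}{m(T)}\big(M_T-s_x^3\big).$$
A cell with all its vertices in $Z$ contributes zero to the double sum. There are $O(|Y|)$ other cells in the sum, and each contributes $O(\varepsilon)$. ∎

### 4.3 Comparing $W$ with $U$

For good $x$, let $\theta_x$ be the maximum of $|y-z|-2$ over the edges $y\sim z$ in $B(x,5\rho)$. For a cell $T$ and $y\in X$, put
$$\tau(T,y)=\mu_y(T)-\mathbf 1_{y\in T}\frac{\operatorname{vol}T}{m(T)}.$$

**Lemma 9.** *If $x$ is good and the cell $T$ meets $B(x,\rho)$, then $|\tau(T,y)|\le C\theta_x$ for all $y\in X$.*

*Proof.* Write $\theta=\theta_x$.

*Step 1: comparison with the crystal.* On the vertices of each tile whose cell meets $B(x,3\rho)$, the map $\varphi$ agrees up to $O(\theta)$ with an orientation-preserving isometry. This holds because the edge lengths are smooth coordinates. The isometries of two tiles sharing a triangle differ by $O(\theta)$. There are boundedly many such tiles, and they are connected through shared triangles.

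After moving $K$ by an isometry, we may therefore assume that every centre in $B(x,3\rho)$ is within $O(\theta)$ of its counterpart in $K$. The cells, the quarters of octahedral cells, and the Voronoi cells near $T$ then differ from their counterparts by sets of volume $O(\theta)$.

In $K$, let $o$ be the centre of a face, of any dimension, of a tile. Let $r\le\sqrt2$ be the circumradius of that face. If $p\in K$ is not one of its vertices, averaging the squared distances from $p$ to these vertices gives $|p-o|^2\ge4-r^2\ge r^2$. By convexity, each simplex of the barycentric subdivision therefore lies in the Voronoi cell of the point of $K$ that it contains.

Tiles and quarters are unions of barycentric simplices. So each tile is divided equally among the Voronoi cells of its vertices, and each quarter is covered by the Voronoi cells of its own vertices. In particular,
$$\operatorname{vol}(T\cap\Omega(y))=\mathbf 1_{y\in T}\frac{\operatorname{vol}T}{m(T)}+O(\theta).$$
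It remains to prove that $\mu_y(T)=\operatorname{vol}(T\cap\Omega(y))+O(\theta)$.

*Step 2: inside the simplices of $\mathcal Q$.* By the list of distances in §4.2, each simplex of $\mathcal Q$ near $T$ is a tetrahedral cell or a quarter of an octahedral cell. Likewise, each barrier near $T$ is a face of a cell or of such a quarter.

Let $Q\in\mathcal Q$ lie in $T$. For the counterpart of $Q$ in $K$, the four values of $\operatorname{vor}$ are equal. For a regular tetrahedron this holds by symmetry. For a quarter they all vanish by the definition of $\delta_{\rm oct}$, since the barycentric simplices of the regular octahedron are congruent.

By analyticity and (H2), $\sigma(Q,y)=\operatorname{vor}(Q,y)+O(\theta)$ at each vertex $y$ of $Q$. Hence
$$\mu_y(Q)=w(Q,y)=\operatorname{volan}(Q,y)+O(\theta)=\operatorname{vol}(Q\cap\Omega(y))+O(\theta).$$
If $y$ is not a vertex of $Q$, then $\mu_y(Q)=0$, and $\operatorname{vol}(Q\cap\Omega(y))=O(\theta)$ by Step 1.

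*Step 3: outside these simplices.* If $T$ is an octahedron, almost every point of $T$ is interior to three quarters, one for each diagonal. By Step 1, all points $z\in T$ outside a set of volume $O(\theta)$ have the following property: the nearest centre $y$ is a vertex of $T$ and, in the octahedral case, of each of the three quarters containing $z$.

For almost every such $z$, the segment $[z,y)$ lies in the interior of $T$ and of those quarters. So it meets no barrier. By (H1), on the part of $T$ outside the simplices of $\mathcal Q$, the sets $\mathcal V(y)$ and $\Omega(y)$ agree up to volume $O(\theta)$. Together with Step 2, this proves the lemma. ∎

Let $Z$ be a periodic set of good centres and $Y=X\setminus Z$. For $x\in Z$ we have $W(x)-U(x)=\sum_T\tau(T,x)$. For each cell, the sum of $\tau(T,y)$ over all $y\in X$ is zero. Also $\tau(T,y)=0$ unless $T$ meets $B(y,\rho)$.

So a cell contributes to $\sum_{x\in Z}(W(x)-U(x))$ only if it is within distance $\rho$ of both $Z$ and $Y$. Cells have diameter less than 3, so Lemma 9 gives
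$$\Big|\sum_{x\in Z}\big(W(x)-U(x)\big)\Big|\le C\sum_{\substack{x\in Z\\ \operatorname{dist}(x,Y)\le3\rho}}\theta_x.\tag{8}$$

### 4.4 Proof of the Theorem for $n=3$

For $k\ge0$, let $Y_k$ be the set of centres within distance $kR'$ of a bad centre. Put
$$Z_k=X\setminus Y_k,\qquad A_k=\sum_{x\in Z_k}a_x.$$
Thus $Z_0$ is the set of good centres, and $A_k$ is nonincreasing. Since $a_x$ is bounded, for $k\ge1$ we have
$$|Y_k|\le Ck^3N,\qquad A_0-A_k\le Ck^3N.\tag{9}$$

Let $k\ge1$, and let $x\in Z_k$ be within distance $3\rho$ of $Y_k$. Since $R'\ge10\rho$, all centres in $B(x,5\rho)$ lie in $Z_{k-1}\setminus Z_{k+1}$. Furthermore,
$$\theta_x\le2\varepsilon+\sum_{y\in X\cap B(x,5\rho)}a_y.$$
So for $Z=Z_k$ the right side of (8) is at most $C(A_{k-1}-A_{k+1})+C\varepsilon k^3N$.

Split the sum in (6) over $Y_k$ and $Z_k$. On $Y_k$ use Lemma 7 and $s_x^3=1+O(\varepsilon)$. On $Z_k$ use (7) and (8). With constants $c_1,C_1>0$ independent of $k$, we get
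$$D\ge c_1(N+A_k)-C_1(A_{k-1}-A_{k+1})-C_1E-C_1\varepsilon k^3N.\tag{10}$$

We claim that there is a constant $k_0$ such that some $k\in\{1,\dots,k_0\}$ satisfies
$$C_1(A_{k-1}-A_{k+1})\le\tfrac12c_1(N+A_k).\tag{11}$$
Suppose (11) fails for $k=1$. Then $A_1\le C(A_0-A_2)$, so (9) gives $A_0\le C_2N$ for a constant $C_2$. Since
$$\sum_{k=1}^{k_0}(A_{k-1}-A_{k+1})\le2A_0,$$
some $k\le k_0$ has $A_{k-1}-A_{k+1}\le2C_2N/k_0$. Any integer $k_0\ge4C_1C_2/c_1$ therefore proves the claim.

Take such a $k$. By (9), $N+A_k\ge c(N+A_0)$. By Lemmas 1 and 8, $E\le C\varepsilon(N+A_0)$. Substituting these bounds and (11) into (10) gives, for small $\varepsilon$,
$$D\ge c(N+A_0)\ge c'E/\varepsilon.$$
This proves (b).

If $D=0$, then $N=A_0=E=0$. So no centres were added, the cells tile space, all radii are equal, and all gaps vanish. Every cell is then regular, and every ball has the fcc or hcp kissing arrangement. The packing is therefore similar to a Barlow packing. This proves (c). ∎
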